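\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{introinner}{Theorem}
\newenvironment{introtheorem}[1]{\renewcommand\theintroinner{#1}\introinner}{\endintroinner}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\N}{\mathbb{N}}

\title{Subadditive sequences and rank Weierstrass sets of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The positive elements of a rank Weierstrass set of a graph form a subadditive sequence. We prove the converse for all cofinite sets whose last run of gaps is long enough in terms of the number of elements preceding it. We also show that every set whose Frobenius number is less than twice its multiplicity is a rank Weierstrass set, and that so are almost all numerical semigroups.
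\end{abstract}

\section{Introduction}

To a point $P$ of a smooth projective curve of genus $g$ one attaches its Weierstrass semigroup, which consists of the pole orders of the functions with no pole away from $P$. It is a numerical semigroup with $g$ gaps. Hurwitz \cite{Hu} asked which numerical semigroups occur. Buchweitz \cite{Bu} found one that does not. Eisenbud and Harris \cite{EH} realized those of weight at most $g-2$ with $F<2m$, where the \emph{Frobenius number} $F$ is the largest gap and the \emph{multiplicity} $m$ is the smallest positive element. Kaplan and Ye \cite{KY} showed that the criteria of \cite{Bu} and \cite{EH} each apply only to a family of density zero.

The rank function of Baker and Norine \cite{BN} makes it possible to ask the same question for graphs. Following \cite{Ba,KMP,Bo}, the \emph{rank Weierstrass set} of a graph at a vertex $P$ is
\[ H_r(P)=\{t\in\N : r(tP)>r((t-1)P)\}. \]
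For integers $0<s_1<\dots<s_n$, write
\[ H(s)=\{0,s_1,\dots,s_{n-1}\}\cup(s_n+\N). \]
Every cofinite subset of $\N$ containing $0$ has this form. Borz\`i \cite[Theorem C]{Bo} proved that $H(s)$ is a rank Weierstrass set when $s$ is \emph{concave}, that is, when $s_1\ge s_2-s_1\ge s_3-s_2\ge\cdots$, and asked for a characterization of rank Weierstrass sets. Other examples come from complete and complete bipartite graphs \cite{Bo} and from chains of cycles \cite{Pf}.

We call $s$ \emph{subadditive} if $s_{i+j}\le s_i+s_j$ whenever $i+j\le n$. This is weaker than concavity, and it is easily seen to be necessary. The same inequalities hold for gonality sequences of graphs, where their sufficiency has been studied for $n\le3$ \cite{ADMYY,FJKO}. Our main result answers Borz\`i's question for every $n$, provided that the last run of gaps is long.

\begin{introtheorem}{A}[Theorem \ref{thm:main}]
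For every $n\ge2$ there is a constant $C_n$ with the following property. Let $0<s_1<\dots<s_n$ be integers with $s_n-s_{n-1}\ge C_n$. Then $H(s)$ is the rank Weierstrass set of a simple graph if and only if $s$ is subadditive.
\end{introtheorem}

It follows that subadditivity characterizes rank Weierstrass sets up to dilation (Corollary \ref{cor:dilation}). It also characterizes their first $n$ positive elements, with finitely many exceptions for each $n$ (Corollary \ref{cor:initial}). Theorem A is false without a hypothesis on $s$, and $C_n$ must grow with $n$ (Example \ref{ex:fail}). Its proof turns a cutting-plane proof from integer programming into a graph.

Our second result needs no constant.

\begin{introtheorem}{B}[Theorem \ref{thm:primitive}]
Every cofinite set $H\subseteq\N$ with $0\in H$ and $F<2m$ is the rank Weierstrass set of a simple graph.
\end{introtheorem}

These sets are numerical semigroups, and Buchweitz's example is one of them. Finally, we settle the density version of Hurwitz's problem for graphs.

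\begin{introtheorem}{C}[Theorem \ref{thm:density}]
Among the numerical semigroups of genus $g$, the proportion that are rank Weierstrass sets of simple graphs tends to $1$ as $g\to\infty$.
\end{introtheorem}

For comparison, the concave sets of genus $g$ correspond to the partitions of $g$, so they account for a vanishing proportion of the semigroups. We do not obtain a characterization valid for all $s$, nor do we decide whether every numerical semigroup occurs. In particular, our results do not contain Borz\`i's theorem for concave $s$ with a short last run of gaps.

\section{Preliminaries}

Graphs are finite, connected and loopless, and may have multiple edges unless they are called simple. We use the divisor theory of \cite{BN}. On a graph of genus $g$ with canonical divisor $K$, we have the Riemann--Roch formula $r(D)-r(K-D)=\deg D+1-g$. By \cite[Lemma 2.1]{BN},
\begin{equation}\label{eq:super}
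r(D_1+D_2)\ge r(D_1)+r(D_2)\qquad\text{if } r(D_1),r(D_2)\ge0.
\end{equation}
The set $H_r(P)$ has exactly $g$ gaps \cite[Lemma 4.2]{Ba}. Its elements, in increasing order, are the numbers $\lambda(k)=\min\{t: r(tP)\ge k\}$ for $k\in\N$.

A \emph{model} is a graph with at least two vertices in which every edge $e$ has a positive rational length $\ell(e)$. We denote its vertex set by $V$ and the associated metric graph by $\Gamma$. Rescale the lengths so that they are integers greater than $1$, and replace each edge $e$ by a path with $\ell(e)$ edges. The result is a simple graph $G$ of the same genus. Ranks and rank Weierstrass sets of a model will always mean those of $G$.

A divisor is \emph{winnable} if it is equivalent on $\Gamma$ to an effective divisor. Ranks on $G$ and on $\Gamma$ agree \cite{HKN}, and $V$ is a rank-determining set \cite[Theorem 1.5]{Lu}. These two results give the following.

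\begin{theorem}[\cite{HKN,Lu}]\label{thm:luo}
Let $D$ be supported on $V$ and let $k\in\N$. Then $r(D)\ge k$ if and only if $D-E$ is winnable for every effective divisor $E$ of degree $k$ supported on $V$.
\end{theorem}

For a function $h:V\to\mathbb{R}$, define a divisor $\delta h$ on $V$ by
\[ \delta h(v)=\sum_{e=uv}\left\lfloor\frac{h(v)-h(u)}{\ell(e)}\right\rfloor . \]
The \emph{slope} of $e$ from $u$ to $v$ is $\rho=(h(v)-h(u))/\ell(e)$. Thus along $e$ the vertex $v$ \emph{gains} $\lfloor\rho\rfloor$ and the vertex $u$ \emph{loses} $\lceil\rho\rceil$. We say that $e$ is \emph{exact} for $h$ if $\rho$ is an integer. The number of edges that are not exact is $-\deg\delta h$.

The next two lemmas are convenient forms of standard facts. The second is a version of Dhar's burning criterion \cite{Dh}.

\begin{lemma}\label{lem:win}
A divisor $D$ supported on $V$ is winnable if and only if $D+\delta h\ge0$ for some $h:V\to\mathbb{R}$.
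\end{lemma}
\begin{proof}
For a piecewise linear function $f$ on $\Gamma$ with integer slopes, let $\Delta f$ be the principal divisor whose coefficient at a point is minus the sum of the outgoing slopes. Given $h$, extend it over each edge of slope $\rho$ by a concave function with slopes $\lceil\rho\rceil$ and $\lfloor\rho\rfloor$. The extension $f$ satisfies $\Delta f=\delta h$ on $V$ and $\Delta f\ge0$ elsewhere.

Conversely, if $D+\Delta f\ge0$, then $f$ is concave on each edge. Its outgoing slope at $v$ along $e=uv$ is therefore an integer not less than $(f(u)-f(v))/\ell(e)$. Hence $\Delta f\le\delta(f|_V)$ on $V$.
\end{proof}

\begin{lemma}\label{lem:burn}
Let $D$ be supported on $V$ and let $h:V\to\mathbb{R}$. Suppose that $V$ can be ordered so that, for each $v$, the coefficient $(D+\delta h)(v)$ is less than the number of exact edges joining $v$ to earlier vertices. Then $D$ is not winnable.
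\end{lemma}
\begin{proof}
Let $h':V\to\mathbb{R}$, and let $v$ be the first vertex at which $h'-h$ attains its minimum. Each term of $\delta h'(v)$ is at most the corresponding term of $\delta h(v)$. For an exact edge to an earlier vertex it is smaller by at least $1$. Hence $(D+\delta h')(v)<0$, and Lemma \ref{lem:win} applies.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $0<s_1<\dots<s_n$ be integers, and let $P$ be a vertex of a model of genus $s_n-n$. Assume the following.
\begin{enumerate}
\item[(a)] For $1\le k<n$, the divisor $s_kP-E$ is winnable for every effective $E$ of degree $k$ supported on $V\setminus\{P\}$.
\item[(b)] For $1\le k\le n$, the divisor $(s_k-1)P-E$ is not winnable for some effective $E$ of degree $k$ supported on $V$.
\end{enumerate}
Then $H_r(P)=H(s)$.
\end{lemma}
\begin{proof}
Put $s_0=0$. Since $s_k-e\ge s_{k-e}$ for $0\le e\le k$, condition (a) remains true when $E$ is allowed to contain $P$. Theorem \ref{thm:luo} now gives $\lambda(k)=s_k$ for $k<n$, and $\lambda(n)\ge s_n$. So $H_r(P)$ agrees with $H(s)$ below $s_n$. It has $s_n-n$ gaps in this range, and therefore no others.
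\end{proof}

\section{Subadditive sequences}

We start with two necessary conditions. The first is a slight extension of the one given in \cite[Section 5]{Bo}.

\begin{proposition}\label{prop:necessary}
Let $P$ be a vertex of a graph.
\begin{enumerate}
\item We have $\lambda(i+j)\le\lambda(i)+\lambda(j)$ for all $i,j\in\N$.
\item If $a,b\in\N$ and $H_r(P)$ has a gap greater than $a+b$, then it has at least $r(bP)$ gaps in the interval $(a,a+b]$.
\end{enumerate}
\end{proposition}
\begin{proof}
For the first claim, apply \eqref{eq:super} to $\lambda(i)P$ and $\lambda(j)P$. By Riemann--Roch, the number of gaps greater than $t$ is $g-t+r(tP)=r(K-tP)+1$. The second claim follows by applying \eqref{eq:super} to $K-(a+b)P$ and $bP$.
\end{proof}

\begin{example}\label{ex:fail}
For $m\ge2$, the sequence $s=(m,m+1,\dots,2m-1,3m-1)$ of length $n=m+1$ is subadditive. The set $H(s)$ has the gap $3m-2$, but no gap in $(m-1,2m-1]$. By Proposition \ref{prop:necessary} with $a=m-1$ and $b=m$, no rank Weierstrass set has $s$ as its first $n$ positive elements. Since $s_n-s_{n-1}=n-1$, the constant in Theorem A must satisfy $C_n\ge n$ for $n\ge3$.
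\end{example}

Let $\mathcal S_n$ be the additive monoid of nondecreasing subadditive functions $\{1,\dots,n\}\to\N$. It is the set of lattice points of a rational polyhedral cone, so it is finitely generated by Gordan's lemma. We now show that its elements can be computed from the identity function by taking sums and rounding up.

A \emph{program} is a list of nonzero functions $\varphi_0,\dots,\varphi_p:\N\to\N$ such that
\begin{equation}\label{eq:program}
\varphi_0(k)=k,\qquad \varphi_i(k)=\Big\lceil\sum_{j<i}\alpha_{ij}\varphi_j(k)\Big\rceil\quad(1\le i\le p),
\end{equation}
with rational coefficients $\alpha_{ij}\ge0$. By induction, each $\varphi_i$ is nondecreasing, subadditive, and positive at every $k\ge1$. The members of programs are instances of the \emph{Chv\'atal functions} of Blair and Jeroslow \cite{BJ}. We will use the following theorem of Chv\'atal and Schrijver.

\begin{theorem}[{\cite{Ch,Sc1}; see \cite[Corollary 23.2b]{Sc2}}]\label{thm:CG}
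Consider a finite system $Ax\ge b$ of rational inequalities having an integer solution. Let $c\cdot x\ge d$ be an inequality with integer coefficients that holds for all integer solutions. Then an inequality $c\cdot x\ge d'$ with $d'\ge d$ can be derived from the system in finitely many steps of the following kind: take a nonnegative rational combination of inequalities already available whose left side has integer coefficients, and round its right side up.
\end{theorem}

In the next lemma, the passage from derivations to functions is due to Blair and Jeroslow \cite{BJ}. The symmetric extension imitates Gomory's complementarity condition \cite{Go}.

\begin{lemma}\label{lem:program}
For each $n$ there is a program whose members, restricted to $\{1,\dots,n\}$, generate $\mathcal S_n$.
\end{lemma}
\begin{proof}
Programs can be concatenated, so it suffices to show that each nonzero $s\in\mathcal S_n$ is the restriction of a member of a program. Put $s(0)=0$ and $T=3n+1$, and extend $s$ to $\N$ by
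\[
s(k)=\begin{cases} s(n) & n\le k\le 2n+1,\\ 2s(n)-s(T-k) & 2n+1\le k\le T,\\ 2s(n) & k\ge T.\end{cases}
\]
The extension is nondecreasing, and $s(k)+s(T-k)=s(T)$ for $0\le k\le T$.

We check that it is subadditive. By monotonicity it is enough to treat sums $i+j\le T$. By the symmetry, we must show that $s(i)+s(j)+s(l)\ge2s(n)$ whenever $i+j+l=T$. Let $l$ be the largest of the three, so that $l>n$. If $l\le2n+1$, then $s(l)=s(n)$, and $i+j\ge n$ gives $s(i)+s(j)\ge s(n)$. Otherwise $i+j<n$, and $s(l)=2s(n)-s(i+j)\ge 2s(n)-s(i)-s(j)$.

It follows that $\sum_{i=1}^Ts(i)x_i\ge s(T)$ holds for all integer solutions of
\[ \sum_{i=1}^T i\,x_i\ge T,\qquad x_1,\dots,x_T\ge0. \]
Take a derivation as in Theorem \ref{thm:CG}. To each inequality $c\cdot x\ge d$ in it we attach a function $\psi$, either zero or a member of a program, such that $\psi(i)\le c_i$ for $1\le i\le T$ and $\psi(T)\ge d$. For the first inequality of the system we take the identity, and for the others we take zero. For a combination with multipliers $\alpha_j$ we take $\lceil\sum\alpha_j\psi_j\rceil$. This works because the coefficients $c_i$ of the combination are integers.

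At the end we have $\psi\le s$ on $\{1,\dots,T\}$ and $\psi(T)\ge s(T)>0$. For $1\le k\le n$ we get
\[ s(T)\le\psi(T)\le\psi(k)+\psi(T-k)\le s(k)+s(T-k)=s(T), \]
and so $\psi(k)=s(k)$.
\end{proof}

\section{Subadditive rank Weierstrass sets}

In this section we prove Theorem A. Fix $n\ge2$ and a program \eqref{eq:program} as in Lemma \ref{lem:program}. We first introduce some constants that depend only on this program.

Let $\Phi=\max_i\varphi_i(n)$. Choose an integer $d>0$ such that $d$ and all the numbers $a_{ij}=d\alpha_{ij}$ are integer multiples of $(n+1)\Phi$. For $1\le k\le n$ and $\varepsilon\in\{0,1\}$, define positive integers
\[ \zeta_0(k,\varepsilon)=k,\qquad \zeta_i(k,\varepsilon)=\sum_{j<i}a_{ij}\varphi_j(k)+\varepsilon k\quad(i\ge1). \]
Put $\sigma_0=1+\frac1{2n}$, and $\sigma_i=d+n+1$ for $i\ge1$. The next lemma says that $\varphi_i$ can be recovered by rounding up $\zeta_i/\sigma_i$, even after a small perturbation.

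\begin{lemma}\label{lem:round}
For all $i$, $k$ and $\varepsilon$ as above,
\[ (\varphi_i(k)-1)\sigma_i+\tfrac1{4n}<\zeta_i(k,\varepsilon)<\varphi_i(k)\sigma_i-\tfrac1{4n}. \]
\end{lemma}
\begin{proof}
For $i=0$ this follows from $1\le k\le n$. Let $i\ge1$, and put $z=\zeta_i(k,0)$ and $\varphi=\varphi_i(k)$. By \eqref{eq:program} we have $d(\varphi-1)<z\le d\varphi$. By divisibility, $z\ge d(\varphi-1)+(n+1)\Phi$. Hence $(\varphi-1)\sigma_i\le z-n-1$. On the other side, $\zeta_i(k,\varepsilon)\le d\varphi+n\le\varphi\sigma_i-1$.
\end{proof}

Choose an integer $Z$ greater than $\Phi$ and than all $\zeta_i(k,\varepsilon)$, and set
\[ L_i=(4nZ)^{p+1-i},\qquad \omega(k,\varepsilon)=\sum_{i=0}^p\big((n+1)\zeta_i(k,\varepsilon)+1\big),\qquad W=n+\max_{k,\varepsilon}\omega(k,\varepsilon). \]
Let $B$ be the set of indices $\beta$ with $\varphi_\beta(n)>\varphi_\beta(n-1)$. It contains $0$. For $\beta\in B$ put
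\[ M_\beta=W\varphi_\beta(n)-\omega(n,0)+1. \]
Since $\varphi_\beta(n)\ge2$, we have $M_\beta>W$.

\begin{proposition}\label{prop:network}
Let $\beta\in B$ and $c_0,\dots,c_p\in\N$. Suppose that the sequence
\[ s_k=M_\beta\varphi_\beta(k)+\sum_{j=0}^pc_j\varphi_j(k)\qquad(1\le k\le n) \]
is strictly increasing. Then $H(s)$ is the rank Weierstrass set of a simple graph.
\end{proposition}
\begin{proof}
Write $M=M_\beta$. We define a model with vertices $P,y,q_0,\dots,q_p,x_0,\dots,x_p$. Informally, a debt of $k$ at $q_0$ forces each $q_j$ up to a height that encodes $\varphi_j(k)$. The vertex $y$ pays for this computation, and $x_j$ stores the chips that it leaves behind. The edges are as follows, with $j$ ranging over $0,\dots,p$.
\begin{enumerate}
\item $M$ edges of length $1$ between $P$ and $y$.
\item One edge of length $L_j$ between $y$ and $q_j$.
\item One edge of length $L_j/(n+1/Z)$ between $y$ and $x_j$.
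\item Edges of length $\sigma_jL_j$ ending at $x_j$. There are $c_j$ of them from $P$, and $a_{ij}$ from $q_i$ for each $i>j$. If $j=\beta$, there are also $M-W$ from $y$. Let $\nu_j$ be the total number of these edges at $x_j$.
\item $N_j$ edges of length $1$ between $q_j$ and $x_j$, where
\[ N_j=1+\nu_j(\varphi_j(n)-1)+n\zeta_j(n,0). \]
\end{enumerate}
For $1\le k\le n$ and $\varepsilon\in\{0,1\}$, abbreviate $\zeta_j=\zeta_j(k,\varepsilon)$ and define $h=h_{k,\varepsilon}$ by
\[ h(P)=0,\qquad h(y)=\varphi_\beta(k),\qquad h(q_j)=h(x_j)=\varphi_\beta(k)+L_j\zeta_j. \]

The edges of types 1, 2 and 5 are exact, with slopes $\varphi_\beta(k)$, $\zeta_j$ and $0$ respectively. An edge of type 3 has slope strictly between $n\zeta_j$ and $n\zeta_j+1$. Along an edge of type 4 ending at $x_j$, the function $h$ increases by $L_j\zeta_j+\theta$, where $\theta$ is $\varphi_\beta(k)$, $0$, or $-L_i\zeta_i$ with $i>j$. In each case $|\theta|<L_j/(4n)$. By Lemma \ref{lem:round}, the slope of this edge lies strictly between $\varphi_j(k)-1$ and $\varphi_j(k)$.

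Adding up gains and losses, we find
\begin{align*}
\delta h(P)&=-s_k,\\
\delta h(y)&=M\varphi_\beta(k)-(M-W)\varphi_\beta(k)-\omega(k,\varepsilon)=W\varphi_\beta(k)-\omega(k,\varepsilon),\\
\delta h(q_0)&=k,\\
\delta h(q_i)&=\zeta_i-\textstyle\sum_{j<i}a_{ij}\varphi_j(k)=\varepsilon k\qquad(i\ge1),\\
\delta h(x_j)&=\nu_j(\varphi_j(k)-1)+n\zeta_j.
\end{align*}
We now verify the hypotheses of Lemma \ref{lem:criterion}.

Take $\varepsilon=1$. Then $s_kP+\delta h$ is zero at $P$ and at least $k$ at every other vertex. This gives (a).

Take $\varepsilon=0$. By monotonicity in $k$ we have $\delta h(x_j)\le N_j-1$, with equality for $k=n$. Likewise $\delta h(y)=M-1$ for $k=n$, while for $k<n$
\[ \delta h(y)<W\varphi_\beta(k)\le W\varphi_\beta(n)-W<M-1. \]
Let $D=(s_k-1)P-kq_0$. The divisor $D+\delta h$ is $-1$ at $P$, less than $M$ at $y$, zero at each $q_j$, and less than $N_j$ at $x_j$. So Lemma \ref{lem:burn} applies with the order $P,y,q_0,\dots,q_p,x_0,\dots,x_p$. This gives (b).

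Finally, let $t$ be the number of edges of types 3 and 4. The remaining edges form a spanning tree in which some edges are repeated, so the genus is $t+(M-1)+\sum_j(N_j-1)$. The edges of types 3 and 4 are precisely those that are not exact for $h_{n,0}$. Therefore
\[ -t=\deg\delta h_{n,0}=-s_n+(M-1)+n+\sum_j(N_j-1), \]
and the genus equals $s_n-n$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $n\ge2$ there is a constant $C_n$ with the following property. Let $0<s_1<\dots<s_n$ be integers with $s_n-s_{n-1}\ge C_n$. Then $H(s)$ is the rank Weierstrass set of a simple graph if and only if $s$ is subadditive.
\end{theorem}
\begin{proof}
If $H(s)=H_r(P)$, then $s_k=\lambda(k)$ for $k\le n$, and $s$ is subadditive by Proposition \ref{prop:necessary}. For the converse, set
\[ C_n=\sum_{\beta\in B}M_\beta\big(\varphi_\beta(n)-\varphi_\beta(n-1)\big). \]
By Lemma \ref{lem:program} we can write $s_k=\sum_j e_j\varphi_j(k)$ with $e_j\in\N$. Since $s_n-s_{n-1}\ge C_n$, some $\beta\in B$ has $e_\beta\ge M_\beta$. Now Proposition \ref{prop:network} applies.
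\end{proof}

The following consequence is immediate.

\begin{corollary}\label{cor:dilation}
For integers $0<s_1<\dots<s_n$ with $n\ge2$, the following are equivalent.
\begin{enumerate}
\item The sequence $s$ is subadditive.
\item The set $H(Ns)$ is a rank Weierstrass set for some integer $N\ge1$.
\item The set $H(Ns)$ is a rank Weierstrass set for every integer $N\ge C_n$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:initial}
Fix $n\ge1$. With finitely many exceptions, every subadditive sequence of integers $0<s_1<\dots<s_n$ consists of the first $n$ positive elements of the rank Weierstrass set of a simple graph.
\end{corollary}
\begin{proof}
Extend $s$ by setting $s_k=\min_{0<i<k}(s_i+s_{k-i})$ for $k>n$. The extension is subadditive. It is strictly increasing by induction: if $s_{k+1}=s_i+s_j$ with $i+j=k+1$ and $j\ge2$, then $s_{k+1}>s_i+s_{j-1}\ge s_k$, and the case $i=j=1$ is clear.

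Unfolding the definition expresses $s_{2n+1}$ as a sum of terms whose indices are at most $n$ and add up to $2n+1$. Separating one term gives $s_{2n+1}\ge s_1+s_{n+1}$. Hence $s_l-s_{l-1}\ge s_1/n$ for some $l$ with $n+2\le l\le2n+1$. If $s_1\ge n\max(C_2,\dots,C_{2n+1})$, then Theorem \ref{thm:main} applies to $(s_1,\dots,s_l)$. As $s_n\le ns_1$, only finitely many sequences remain.
\end{proof}

\begin{question}
Can the hypothesis $s_n-s_{n-1}\ge C_n$ in Theorem \ref{thm:main} be replaced by a lower bound on $s_1$ depending only on $n$? How fast does the optimal $C_n$ grow?
\end{question}

\section{The case $F<2m$}

In this section $H\subseteq\N$ contains $0$, has smallest positive element $m$, and contains $2m+\N$. A model with four vertices will realize every such set.

For $0\le j<m$, put $w_j=1$ if $m+j\in H$ and $w_j=0$ otherwise. Suppose that the word $w_0\cdots w_{m-1}$ has $a$ ones and $b$ zeros. Then $H=H(s)$, where $s_1,\dots,s_a$ are the elements of $H$ in $[m,2m)$ and $s_{a+1}=2m$. The number of gaps is $m+b-1$.

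Let $X(j)$ be the number of ones minus the number of zeros among $w_0,\dots,w_j$. Let $d\ge1$ be the maximum of $X$, and fix an index $j^*$ where it is attained. We call $j$ \emph{fast} if $j\le j^*$ and $w_j=1$, or if $j>j^*$ and $w_j=0$. The other indices are \emph{slow}. There are $\mu=d+b$ fast indices, and $0$ is one of them. There are $a-d$ slow indices, and $a-d\le b$ because $d\ge X(m-1)=a-b$.

\begin{theorem}\label{thm:primitive}
Every cofinite set $H\subseteq\N$ with $0\in H$ and $F<2m$ is the rank Weierstrass set of a simple graph.
\end{theorem}
\begin{proof}
Regard $m$ as one more fast index. Choose rational numbers $t_0<\dots<t_m$ such that the fast indices receive the values $\mu,\mu+1,\dots,2\mu$ and the slow ones receive non-integers. Consider the model with vertices $P,x,Q,R$ and the following edges:
\begin{itemize}
\item one edge $Px$ of length $1$;
\item one edge $PQ$ of length $t_i+1$ for each slow index $i$;
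\item $d$ edges $xQ$ and $b$ edges $xR$, all of length $1$;
\item $b+1$ edges $QR$ of length $1/(m+1)$.
\end{itemize}
Its genus is $m+b-1$, as Lemma \ref{lem:criterion} requires.

For $0\le j\le m$, define $h_j$ by $h_j(P)=0$, $h_j(x)=t_j$ and $h_j(Q)=h_j(R)=t_j+1$. Let $f_j$ and $\sigma_j$ be the numbers of fast and slow indices in $[0,j]$. The edge of a slow index $i$ has slope in $(0,2)$, and this slope is at least $1$ exactly when $i\le j$. So $P$ loses $1$ along this edge if $i\ge j$, and $2$ if $i<j$. Along $Px$ it loses $\mu$ plus the number of fast indices less than $j$. Therefore
\begin{equation}\label{eq:four}
\delta h_j=-(m+j)P+(f_j-1)x+(d+\sigma_j)Q+bR.
\end{equation}
Now let $w_j=1$, and let $k$ be the number of ones among $w_0,\dots,w_j$, so that $s_k=m+j$. From the definitions,
\[
(f_j,\;d+\sigma_j)=\begin{cases}(k,\;k+d-X(j)) & j\le j^*,\\ (k+d-X(j),\;k) & j>j^*.\end{cases}
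\]
In both cases $f_j\ge k$ and $d+\sigma_j\ge k$.

We prove (a). Let $E=e_xx+e_QQ+e_RR$ be effective of degree $k$. If $E=kx$, modify $h_j$ by lowering $Q$ and $R$ to the value $t_j$. Then $P$ loses at most $m+j$, the vertex $x$ gains $\lfloor t_j\rfloor\ge k$, and $Q$ and $R$ lose nothing. Otherwise $e_x\le k-1$. If $e_R\le b$, then $h_j$ itself works, by \eqref{eq:four}.

If $e_R>b$, put $c=\lfloor e_R/(b+1)\rfloor$ and increase $h_j(R)$ by $c/(m+1)$, a number in $(0,1)$. This moves $(b+1)c$ chips from $Q$ to $R$, and $x$ loses $b$ more chips. The coefficients at $x$, $Q$ and $R$ are now at least
\[ k-1-b\ge e_x,\qquad k-e_R\ge e_Q,\qquad b+(b+1)c\ge e_R \]
respectively, as required.

We prove (b) by applying Lemma \ref{lem:burn} to $D=(s_k-1)P-E$. There are three cases.
\begin{itemize}
\item If $j\le j^*$, take $E=(k-1)x+R$. Then $D+\delta h_j=-P+(b-1)R+(d+\sigma_j)Q$. In the order $P,x,R,Q$, the numbers of exact edges to earlier vertices are at least $0,1,b,d+b+1$. This suffices because $\sigma_j\le b$.
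\item If $j>j^*$, take $E=kQ$. Then $D+\delta h_j=-P+bR+(f_j-1)x$. In the order $P,Q,R,x$, the numbers are at least $0,1,b+1,\mu$, since $j$ is slow. This suffices because $f_j\le\mu$.
\item For $k=a+1$, take $E=(a+1)Q$. Then $D+\delta h_m=-P-Q+bR+\mu x$. In the order $P,Q,R,x$, the numbers are at least $0,0,b+1,\mu+1$.
\end{itemize}
Lemma \ref{lem:criterion} completes the proof.
\end{proof}

\begin{example}
Buchweitz's semigroup has gaps $1,\dots,12,19,21,24,25$. Its word is $1111110101100$, so $m=13$, $b=4$ and $d=7$, and the slow indices are $6$ and $8$. Take one edge $Px$, seven edges $xQ$ and four edges $xR$, all of length $1$. Add five edges $QR$ of length $1/14$, and two edges $PQ$ of lengths $35/2$ and $37/2$. This model has genus $16$, and its rank Weierstrass set at $P$ is a semigroup that occurs on no smooth complex curve.
\end{example}

\section{Numerical semigroups}

To prove Theorem C we must also treat sets with $F\ge2m$. For such a set $H$, consider the word $w=w_m\cdots w_F$, where now $w_i=1$ if $i\in H$ and $w_i=0$ otherwise. Let $X(i)$ be the number of ones minus the number of zeros among $w_m,\dots,w_i$. Subsequences of a word need not be consecutive.

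\begin{proposition}\label{prop:embed}
Suppose that $w$ is a concatenation $U_0U_1U_2$ with the following properties: $U_0$ has length $F-2m+1$ and is a subsequence of $U_2$, and the number of zeros in $U_1$ is greater than $\max X$. Then $H$ is the rank Weierstrass set of a simple graph.
\end{proposition}
\begin{proof}
Let $u+1$ be the number of zeros in $U_1$, so that $u\ge\max X\ge1$. By moving letters from $U_1$ to $U_2$, we may assume that $U_1$ ends with a zero. Fix a copy of $U_0$ inside $U_2$. Choose rational numbers $t_m<\dots<t_F$ as follows.
\begin{itemize}
\item The positions of $U_0$ receive values in $(u+\frac12,u+\frac34)$.
\item The zeros of $U_1$ receive $u+1,\dots,2u+1$, and its ones receive non-integers greater than $u+\frac34$.
\item The positions of $U_2$ receive values in $(2u+1,2u+\frac32)$. The copy of a position $i$ of $U_0$ receives $2t_i$.
\end{itemize}

Our model has three vertices $P,x,Q$. Join $P$ to $x$ by an edge of length $1$. For each position $i$ that is neither a zero of $U_1$ nor in the copy of $U_0$, add an edge of length $t_i$ from $P$. It goes to $Q$ if $w_i=1$ and to $x$ if $w_i=0$. The degree of $P$ is then
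\[ 1+(F-m+1)-(u+1)-(F-2m+1)=m-u. \]
Finally, join $x$ to $Q$ by $N=u+b+1$ edges of length $1$, where $b$ is the number of zeros in $w$. The genus is $m+b-1$, which is the number of gaps of $H$.

List, with repetitions, the positive multiples of the lengths of the edges at $P$ that are less than $2u+\frac32$. By construction the list is $1,\dots,u,t_m,\dots,t_F$. The numbers $1,\dots,u$ come from an edge to $x$, and $t_i$ comes from an edge to $Q$ exactly when $w_i=1$.

Write $H=H(s)$ with $s_n=F+1$. Let $i=s_k$ with $k<n$, and put $h(P)=0$ and $h(x)=h(Q)=t_i$. Along each edge, $P$ loses one more than the number of positive multiples of its length that are less than $t_i$. Its total loss is $(m-u)+u+(i-m)=i$. There are $k-X(i)$ zeros among $w_m,\dots,w_i$, so
\[ \delta h=-s_kP+kQ+(u+k-X(i))x. \]
The coefficient of $x$ is at least $k$, which gives (a) of Lemma \ref{lem:criterion}. It is also less than $N$, and some edge $PQ$ is exact. Hence Lemma \ref{lem:burn}, with the order $P,Q,x$, shows that $(s_k-1)P-kQ$ is not winnable.

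For $k=n$, let instead $h(x)=h(Q)$ lie strictly between $t_F$ and $2u+\frac32$. Then $(s_n-1)P-nQ+\delta h=-P-Q+(N-1)x$, and Lemma \ref{lem:burn} applies with the same order. This gives (b).
\end{proof}

Let $\tau=(1+\sqrt5)/2$. We use two facts about the numerical semigroups of genus $g$. First, there are at least $\tau^{g-1}$ of them, because those with $F<2m$ are counted by the $(g+1)$-st Fibonacci number \cite[Section 3]{KY}. Second, for each $\varepsilon>0$, the proportion of them with $F<(2+\varepsilon)m$ tends to $1$ as $g\to\infty$ \cite[Theorem 4]{KY}.

\begin{theorem}\label{thm:density}
Among the numerical semigroups of genus $g$, the proportion that are rank Weierstrass sets of simple graphs tends to $1$ as $g\to\infty$.
\end{theorem}
\begin{proof}
Call a binary word of length $m$ \emph{typical} if it has the following two properties.
\begin{enumerate}
\item For each $j\le m$, the number of zeros among its first $j$ letters differs from $j/\tau^2$ by at most $m/100$.
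\item The letters after the first $\lfloor9m/10\rfloor$ contain at least $m/200$ disjoint occurrences of $10$.
\end{enumerate}
Choose the letters independently, equal to $1$ with probability $1/\tau$ and to $0$ with probability $1/\tau^2$. The final part in the second condition contains $\lfloor m/20\rfloor$ disjoint pairs of consecutive letters, each equal to $10$ with probability $\tau^{-3}>1/5$. By Hoeffding's inequality, there are constants $A,c>0$ such that the word fails to be typical with probability at most $Ae^{-cm}$.

Fix $0<\varepsilon\le1/1000$ with $\varepsilon\log2\le c/2$. By Theorem \ref{thm:primitive} and the second fact above, we need only consider semigroups of genus $g$ with $2m\le F<(2+\varepsilon)m$. They satisfy $m>g/3$, since $g\le F<3m$. For such a semigroup, let $v=w_m\cdots w_{2m-1}$.

If $v$ has $z$ zeros, then $m+z\le g+1$, so $v$ has probability $\tau^{-m-z}\ge\tau^{-g-1}$. For a given $m$ there are thus at most $Ae^{-cm}\tau^{g+1}$ possible words $v$ that are not typical. Each arises from at most $2^{\varepsilon m+1}$ of our semigroups. The number of our semigroups for which $v$ is not typical is therefore at most
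\[ 2A\tau^{g+1}\sum_{m>g/3}e^{-cm/2}=o(\tau^g), \]
which is negligible by the first fact above.

Now suppose that $v$ is typical and $g$ is large. Write $w=U_0U_1U_2$, where $U_0$ has length $F-2m+1$ and $U_0U_1$ has length $\lfloor9m/10\rfloor$. The length of $U_0$ is at most $\varepsilon m+1\le m/200$, so the second property shows that $U_0$ is a subsequence of $U_2$. By the first property, the number of zeros in $U_1$ is at least
\[ \lfloor9m/10\rfloor/\tau^2-m/100-\varepsilon m-1>0.33\,m, \]
whereas
\[ \max X\le(1-2/\tau^2)m+m/50+\varepsilon m+1<0.26\,m. \]
Proposition \ref{prop:embed} therefore applies.
\end{proof}

We know of no numerical semigroup that fails to be a rank Weierstrass set. The constructions above do not cover all of them, so we end with the exact analogue of Hurwitz's problem.

\begin{question}
Is every numerical semigroup the rank Weierstrass set of a graph?
\end{question}

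\end{document}
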